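# Darboux transformation and the Cauchy problem of the multi-component nonisospectral Gross–Pitaevskii equation: convergence and the sharp number of steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Darboux transformation solves the initial value problem of the $N$-component Gross–Pitaevskii equation with damping and with linear and parabolic density profiles. Every finite-mass solution is the $L^2$ limit of ratios of determinants, obtained by applying $n$ Darboux steps to the initial datum at spectral parameters that do not depend on the datum. No smallness, smoothness or spectral assumption is needed. For $H^s$ data and effective time $T$, the error is at most $(2+o(1))(T/\pi n)^{s/2}$ times the $H^s$ norm. The exponent is optimal among all Darboux chains, and the constant is optimal among all prescribed parameters. For data of large bandwidth $K$, the required number of steps has the sharp threshold $TK^2/\pi$. With positive damping, the convergence is uniform for all $t>0$.

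## 1. Introduction

Solitons, breathers and rogue waves of integrable equations are commonly built with the Darboux transformation (DT). One starts from a simple seed and obtains a family with finitely many parameters. The method also applies to nonautonomous models, whose spectral parameter depends on time.

One such model is the $N$-component Gross–Pitaevskii (G-P) equation
$$
iq_t+q_{xx}+2\mu^2|q|^2q+(i\beta-\alpha x+\beta^2x^2)q=0,\qquad q=(q_1,\dots,q_N),\tag{1}
$$
with real $\alpha,\beta,\mu$ and $\beta\mu\ne0$. After work on the scalar case [2], Xu and Chen [1] constructed its DT. They obtained multi-solitons, a breather and a first-order rogue wave, but no determinant form of the iterated DT. Equations of this type reduce to autonomous ones by a change of variables [3], so determinants and higher-order rogue waves can be imported from [4,5]. These are still special solutions. We ask whether the DT gives the general solution, and how many steps this takes.

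The idea of using Darboux or Bäcklund steps as discrete flows is old [6,7], and it is well developed for finite-dimensional systems [8]. In the Sato–Segal–Wilson picture, a step is a rational multiplier and the flow is an exponential one. The closest work is that of Kotani [9] and of Kotani, Wang, Xu and Zhang [10]. The latter construct the scalar nonlinear Schrödinger (NLS) flow for nondecaying data with five bounded derivatives, and they pass from rational to general multipliers by approximation. For rough data, the NLS flow has been approximated by continuous commuting flows [11]. To our knowledge, neither $L^2$ convergence of Darboux chains for all finite-mass data nor the optimal number of steps was known, even for $N=1$.

In this paper we settle both questions for every $N$. The main tool is a matrix, analytic in the spectral parameter, that connects the Darboux iterate to the true solution. We estimate it away from the spectrum and then cross the spectrum by the maximum principle. Eigenvalues and spectral singularities therefore never have to be located.

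Section 2 treats the Lax pair and the conservation laws, and Section 3 the DT and its determinant form. Section 4 proves convergence (Theorem 1), and Section 5 proves optimality (Theorem 2). Section 6 concludes.

## 2. Lax pair and conservation laws

Put $x_0=\alpha/(2\beta^2)$ and
$$
q=\mu^{-1}e^{-2\beta t+\frac{i\beta}{2}(x-x_0)^2-\frac{i\alpha^2t}{4\beta^2}}\,u(X,T),\qquad X=e^{-2\beta t}(x-x_0),\qquad T=\frac{1-e^{-4\beta t}}{4\beta}.\tag{2}
$$
Substitution turns Eq. (1) into the Manakov system
$$
iu_T+u''+2|u|^2u=0,\qquad u(\cdot,0)=u_0,\tag{3}
$$
where $u$ is a row vector and $'=\partial_X$. Its Lax pair is $\varphi'=U\varphi$, $\varphi_T=V\varphi$, with
$$
U=izJ+Q,\qquad V=-iz^2J-zQ+i\begin{pmatrix}|u|^2&u'\\u'^\dagger&-u^\dagger u\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad Q=\begin{pmatrix}0&u\\-u^\dagger&0\end{pmatrix}.
$$
The blocks have sizes $1$ and $N$. The spectral parameter of [1] is $\lambda=\frac{\alpha}{4\beta}-\frac z2e^{-2\beta t}$.

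We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the $L^2$ norm, and $\hat u$ for the unitary Fourier transform. The mass is $\|u\|^2$, and
$$
\|u\|_{H^s}=\|(1+k^2)^{s/2}\hat u\|,\qquad \tau_u(K)=\|\hat u\|_{L^2(|k|>K)}.
$$

We use the standard $L^2$ theory [12], whose proofs apply to $\mathbb C^N$-valued functions with constants independent of $N$. Eq. (3) is globally well posed, conserves mass and preserves the Schwartz class. On each ball $\|u_0\|^2\le M$, the time-$(\pm1)$ maps are Lipschitz, $\int_0^1\|u\|_\infty dT\le C(M)$, and $u(1)=e^{i\partial_X^2}u_0+O(\|u_0\|^3)$.

We say that a matrix $F(X)$ *connects $u$ to $v$* at $z$ if $F'=U[v]F-FU[u]$. For a Schwartz solution, solve $W_T=VW$ with $W=I$ at $T=0$, and let $W(X,z)$ denote the value at $T=1$. By the zero curvature equation, $W$ connects $u_0$ to $u(1)$. It is entire in $z$. The Hermitian part of $V$ is $\operatorname{Im}(z^2)J-i(\operatorname{Im}z)Q$, and $V\to-iz^2J$ at infinity. Hence
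$$
|W^{-1}|\le e^{|\operatorname{Im}z^2|+C(M)|\operatorname{Im}z|},\qquad W\to\operatorname{diag}(e^{-iz^2},I)\quad(X\to\pm\infty).\tag{4}
$$

As in [1], the conservation laws come from the Riccati equation for $\gamma=\varphi_2/\varphi_1$:
$$
\gamma'=-iz\gamma-u^\dagger-\gamma u\gamma.\tag{5}
$$
Let $\|u\|^2\le M$ and $h=|\operatorname{Im}z|\ge8M$. The operator $\mathcal R=(\partial_X+iz)^{-1}$ has a one-sided exponential kernel, so
$$
\|\mathcal Rf\|\le h^{-1}\|f\|,\qquad \|\mathcal Rf\|_\infty\le(2h)^{-1/2}\|f\|.\tag{6}
$$
Define $\gamma^{(0)}=-\mathcal Ru^\dagger$ and $\gamma^{(j)}=-\mathcal R\sum_{a+b=j-1}\gamma^{(a)}u\gamma^{(b)}$. Then $\gamma^{(j)}$ is a sum of at most $4^j$ multilinear terms of degree $2j+1$. By induction, each term has norm at most $(2h)^{-j-1/2}$ from $(L^2)^{2j+1}$ to $L^\infty$, and at most $h^{-1}(2h)^{-j}$ to $L^2$.

Thus $\gamma=\sum_j\gamma^{(j)}$ solves (5) and is continuous from the mass ball to $L^2\cap L^\infty$. If $u$ is Schwartz, so is $\gamma$, by the identity $\gamma=-\mathcal R(u^\dagger+\gamma u\gamma)$ and (5). Set
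$$
A(z;u)=\int u\gamma\,dX=\sum_{j\ge0}A_j,\qquad A_j=\int u\gamma^{(j)}dX,\qquad A_0=i\int\frac{|\hat u(k)|^2}{z-k}\,dk .
$$
As a multilinear form, $A_j$ satisfies
$$
|A_j(f_1,\dots,f_{2j+2})|\le h^{-1}(2/h)^j\prod_l\|f_l\|.\tag{7}
$$
In particular $|A|\le1/6$.

We call $e^{izX+\int_0^Xu\gamma}\binom1\gamma$ the *Weyl solution*. For any solution $\varphi$ of $\varphi'=U\varphi$, the vector $\psi=\varphi_2-\gamma\varphi_1$ obeys
$$
\psi'=-\gamma u\psi,\qquad \varphi_1'=(iz+u\gamma)\varphi_1+u\psi.\tag{8}
$$
Since $\gamma u\in L^1$, either $\psi\equiv0$ or $\psi$ has nonzero limits at both ends. So a solution that tends to zero at one end is a multiple of the Weyl solution.

**Lemma 1.** *Let $u,v$ be Schwartz functions of mass at most $M$, and let $|\operatorname{Im}z|\ge8M$. Suppose that $F$ connects $u$ to $v$ and tends to $\operatorname{diag}(d,I)$, $d\neq0$, at both ends. Then $F$ maps the Weyl solution of $u$ to a nonzero multiple of that of $v$, and $A(z;v)=A(z;u)$.*

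*Proof.* The image is a nonzero solution that tends to zero at one end, which proves the first claim. The ratio of the first components is a constant times $\exp\int_0^X(v\gamma[v]-u\gamma[u])$, and it tends to $d$ at both ends. So $e^{A(z;v)-A(z;u)}=1$, and $|A|\le1/6$ gives the second claim. ∎

We call $u,v$ *isospectral* if they have the same mass and the same function $A$. By (4) and Lemma 1, $u_0$ and $u(1)$ are isospectral. The next lemma shows that $A$ controls high frequencies. This use of $A$ is due to Koch–Tataru and Killip–Vişan–Zhang [13]. We need a vector version with leading constant one.

**Lemma 2.** *Let $u,v$ be isospectral Schwartz functions of mass at most $M$. For $s\ge0$, $0<\theta<1$ and $K\ge1$,*
$$
\tau_v(K)\le\tau_u(\theta K)+C(M,s,\theta)K^{-s-1/4}\|u\|_{H^s}.
$$

*Proof.* We may assume that $K$ is large. Put $L=(1+\theta)K/2$, $h=L^{3/4}$ and
$$
\chi(z)=\frac1{\sqrt\pi h}\int_{-L}^Le^{-(z-p)^2/h^2}dp,\qquad \sigma_u=\sup_{p\ge0}(1+p)^s\tau_u(p).
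$$
In the strip $|\operatorname{Im}z|\le h$ we have $|\chi(z)|\le e\chi(\operatorname{Re}z)$ and $|1-\chi(z)|\le e(1-\chi(\operatorname{Re}z))$. Let $\Gamma$ be the positively oriented boundary of the strip. Then
$$
\int_\Gamma|\chi|\,|dz|\le4eL,\qquad \int_\Gamma\chi A_0\,dz=-2\pi\int\chi|\hat u|^2dk .
$$

For $j\ge1$, let $u^\flat$ be the part of $u$ with frequencies $|k|\le L/(4j+4)$. In $A_j(u^\flat)$, every argument of $\mathcal R$ has frequencies in $[-L/2,L/2]$. On such functions $\mathcal R$ is analytic in $z$ off this interval, and (6) holds with $h$ replaced by the distance from $z$ to it. Hence $A_j(u^\flat)$ is analytic there and is $O(z^{-2})$ at infinity.

We may therefore deform $\Gamma$ to the boundary of the rectangle $|\operatorname{Re}z|\le3L/4$, $|\operatorname{Im}z|\le h$, and then replace $\chi$ by $\chi-1$. This gives
$$
\Big|\int_\Gamma\chi A_j(u^\flat)\,dz\Big|\le Ce^{-c\sqrt L}(2M/h)^j\|u\|^2.
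$$

Next, $A_j(u)-A_j(u^\flat)$ telescopes into $2j+2$ terms, each with one argument equal to $u-u^\flat$. Such a term vanishes if all its other arguments are restricted to $|k|\le L_j:=L/(8(j+1)^2)$, because the frequencies cannot sum to zero. Telescoping again and using (7), we get on $\Gamma$
$$
|A_j(u)-A_j(u^\flat)|\le(2j+2)^2h^{-1}(2M/h)^j\tau_u(L_j)^2.
$$
Since $L/h^2=L^{-1/2}$, summation over $j\ge1$ yields
$$
\Big|\int_\Gamma\chi A\,dz+2\pi\int\chi|\hat u|^2dk\Big|\le CL^{-2s-1/2}\sigma_u^2 .
$$

The same holds for $v$. As $A$ and the mass agree,
$$
\int(1-\chi)|\hat v|^2\le\int(1-\chi)|\hat u|^2+CL^{-2s-1/2}(\sigma_u^2+\sigma_v^2).
$$
On the real axis, $0\le\chi\le1$. Moreover $\chi=O(e^{-c\sqrt K})$ for $|k|\ge K$, and $1-\chi=O(e^{-c\sqrt K})$ for $|k|\le\theta K$. Therefore
$$
\tau_v(K)^2\le\tau_u(\theta K)^2+CK^{-2s-1/2}(\sigma_u^2+\sigma_v^2).\tag{9}
$$
For $K$ above a constant, (9) gives $(1+K)^{2s}\tau_v(K)^2\le C\sigma_u^2+\frac12\sigma_v^2$. Below that constant, the same bound follows from $\|v\|=\|u\|$. Since $\sigma_v<\infty$, we conclude that $\sigma_v\le C\sigma_u\le C\|u\|_{H^s}$. Inserting this in (9) proves the lemma. ∎

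## 3. Darboux transformation and its determinant form

Let $\eta=\operatorname{Im}\zeta\neq0$, let $\varphi\ne0$ solve $\varphi'=U(\zeta)\varphi$, and put $\Pi=\varphi\varphi^\dagger/|\varphi|^2$. A *Darboux step* is
$$
G(z)=I-\frac{\zeta-\bar\zeta}{z-\bar\zeta}\,\Pi,\qquad \tilde u=u-2\eta\,\Pi_{12}.\tag{10}
$$
This is the DT of [1] in the variables (2), up to a scalar factor that does not affect $\tilde u$. The identity
$$
\Pi'=U(\zeta)\Pi-\Pi U(\bar\zeta)+2\eta\Pi_{11}\Pi\tag{11}
$$
shows that $G$ connects $u$ to $\tilde u$, and that $|\tilde u|^2-|u|^2=-2\eta\Pi_{11}'$.

**Lemma 3.** *If $u$ is Schwartz, so is $\tilde u$. At each end of the line, $\Pi$ tends to a block diagonal orthogonal projector.*

*Proof.* On a distant half-line, $u$ agrees with a Schwartz function of mass at most $|\eta|/8$, so (8) applies there. Thus $\psi$ has a limit, and $\varphi_1$ is $c\,e^{i\zeta X+\int u\gamma}$ plus a rapidly decreasing function.

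If $\psi\equiv0$ or $\varphi_1$ grows exponentially, then $\varphi_2/\varphi_1$ decreases rapidly and $\Pi\to J$. Otherwise $\varphi_1$ decreases rapidly and $\varphi_2$ has a nonzero limit. In both cases $\Pi_{12}$ decreases rapidly. All its derivatives are bounded by (11), so they decrease rapidly too, by interpolation. ∎

A *Weyl step* is the step (10) with $|\eta|\ge8M$ and $\varphi$ the Weyl solution:
$$
\tilde u=u-\frac{2\eta\,\gamma^\dagger}{1+|\gamma|^2},\qquad \hat{\tilde u}(k)=\frac{k-\zeta}{k-\bar\zeta}\,\hat u(k)+O_{L^2}(\|u\|^3).\tag{12}
$$
It is continuous on the mass ball. Here $\Pi\to J$ at both ends. Hence the mass is conserved, the step can be iterated, and $G\to\operatorname{diag}\big(\frac{z-\zeta}{z-\bar\zeta},I\big)$. By Lemma 1 and continuity, $\tilde u$ and $u$ are isospectral.

Let $u[n]$ be the result of Weyl steps at $\zeta_1,\dots,\zeta_n$ applied to $u_0$, where the numbers $\zeta_j,\bar\zeta_j$ are all distinct. Put $\gamma_j=\gamma(X,\zeta_j;u_0)$. Then, for $p=1,\dots,N$,
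$$
u[n]_p=u_{0,p}-\frac{i}{\det\Delta}\det\begin{pmatrix}\Delta&c_p\\1\cdots1&0\end{pmatrix},\qquad \Delta_{jl}=\frac{1+\gamma_j^\dagger\gamma_l}{\zeta_l-\bar\zeta_j},\tag{13}
$$
where $c_p$ is the column of the $p$-th entries of $\gamma_1^\dagger,\dots,\gamma_n^\dagger$.

This is the classical dressing formula [4]. To check it, let $\Phi$ have the columns $\phi_l=\binom1{\gamma_l}$. For $l\ge2$, the first step replaces $\phi_l$ by
$$
\tilde\phi_l=G_1(\zeta_l)\phi_l=\phi_l-\phi_1\Delta_{1l}/\Delta_{11}\ne0.
$$
By Lemma 1 and density, this vector spans the new Weyl direction. The matrix with entries $\tilde\phi_j^\dagger\tilde\phi_l/(\zeta_l-\bar\zeta_j)$ is the Schur complement of $\Delta_{11}$. By induction, $\det\Delta\ne0$ and $\Phi\Delta^{-1}\Phi^\dagger=\sum_j2i\eta_j\Pi_j$. Hence $u[n]=u_0+i(\Phi\Delta^{-1}\Phi^\dagger)_{12}$, which is (13).

## 4. Solution of the Cauchy problem

In view of (12), the product $\prod_j(z-\zeta_j)/(z-\bar\zeta_j)$ should approximate $e^{-iz^2T}$. On a real interval, the degree threshold for unimodular rational approximation of the exponential was found by Jawecki and Singh [14]. We need approximation on a complex rectangle, with poles far from the real axis. In this section,
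$$
h=n^{3/8},\qquad \varepsilon_n=\exp(-n^{1/21}),\qquad \Omega_\theta=\{|\operatorname{Re}z|\le\theta\sqrt{\pi n},\ |\operatorname{Im}z|\le h\}.
$$

**Lemma 4.** *For all large $n$ there are numbers $\omega_j=\omega_j^{(n)}$, $1\le j\le n$, with $\omega_j,\bar\omega_j$ distinct and $|\operatorname{Im}\omega_j|>2h$, that have the following property. For every $\theta<1$ and $n\ge n_0(\theta)$,*
$$
|R_n(z)e^{iz^2}-1|\le\varepsilon_n\ \text{ on }\Omega_\theta,\qquad R_n(z)=\prod_{j=1}^n\frac{z-\omega_j}{z-\bar\omega_j}.
$$

*Proof.* The rectangles increase with $\theta$, so by a diagonal argument it suffices to treat a fixed $\theta$. Choose $\theta^2<a_1<a_2<a_3<a_4<1$, and put
$$
\Lambda=\frac{\pi n}2,\qquad H=n^{9/10},\qquad m=\Big\lceil\frac{a_4n}4\Big\rceil,\qquad y=2\pi\Big\lfloor\frac{\theta^2n}4\Big\rfloor-z^2 .
$$
Then $e^{iy}=e^{-iz^2}$. For large $n$ and $z\in\Omega_\theta$, we have $|y|\le a_1\Lambda$ and $|\operatorname{Im}y|\le H/2$.

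*Main factor.* Let
$$
B(y)=\prod_{|j|\le m}\frac{y-iH-2\pi j}{y+iH-2\pi j}.
$$
Euler's product for the sine gives
$$
B(y)e^{i\vartheta(y)}=-\frac{\sin\frac{y-iH}2}{\sin\frac{y+iH}2}=e^{iy}\,\frac{1-e^{-iy-H}}{1-e^{iy-H}},\tag{14}
$$
where
$$
\vartheta=\pi-i\sum_{j>m}\Big[\log\Big(1-\frac{(y-iH)^2}{4\pi^2j^2}\Big)-\log\Big(1-\frac{(y+iH)^2}{4\pi^2j^2}\Big)\Big].
$$
On $|y|\le a_3\Lambda$, the $j$-th term is $O(H\Lambda/j^2)$. So $\vartheta$ is analytic there, real for real $y$, and $O(H)$.

*Correction.* Choose an integer $\ell=O(H)$ so large that $f=\tan(\vartheta/2\ell)$ satisfies $|f|\le(1-a_2/a_3)/4$ on this disc. Let $f_j$ be its Taylor coefficients, which are real. With $d=\lceil n^{1/20}\rceil$ and $Y=(y/(a_2\Lambda))^{2d}$, define
$$
p(y)=\frac{\sum_{j<2d}f_jy^j}{1+Y},\qquad r(y)=B(y)\Big(\frac{1+ip(y)}{1-ip(y)}\Big)^{\ell}.
$$
On $|y|\le a_1\Lambda$ we have $p-f=O(e^{-cd})$. Since $(1+if)/(1-if)=e^{i\vartheta/\ell}$, Eq. (14) gives
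$$
re^{-iy}-1=O(\ell e^{-cd}+e^{-H/2})=o(\varepsilon_n)\qquad(z\in\Omega_\theta).
$$
Also $|r|=1$ on $\mathbb R$, $r(\infty)=1$, and $\deg r\le2m+1+2d\ell\le n/2$. As a function of $z$, $r$ is therefore a product of at most $n$ factors $(z-\omega)/(z-\bar\omega)$.

*Location of the zeros.* By Cauchy's estimates, the numerator of $p$ is at most $\frac14\max(1,|Y|)$ in modulus. Hence $|p|\le\frac12$ whenever $|Y|\le\frac12$, or $|Y|\ge2$, or $\operatorname{Re}Y\ge0$. If $|\operatorname{Im}y|\le H$ and $|Y|>\frac12$, then $\arg Y=O(dH/n)=o(1)$, so the third case applies.

Every zero of $r$ thus has $|\operatorname{Im}y|\ge H$ and $|y|\le2\Lambda$. The corresponding $\omega$ satisfy $|\omega|=O(\sqrt n)$ and
$$
|\operatorname{Im}\omega|\ge\frac H{2|\omega|}\ge cn^{2/5}>2h.
$$
To reach exactly $n$ factors, add factors with $\operatorname{Im}\omega=n$ and $\operatorname{Re}\omega$ sufficiently large. A small perturbation makes all the parameters distinct. ∎

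**Theorem 1.** *Let $M>0$, $s\ge0$ and $0<\theta<1$. There are $C$ and $n_0$, depending only on $M,s,\theta$, with the following property. Let $T>0$, let $u_0\in H^s(\mathbb R;\mathbb C^N)$ satisfy $\sqrt T\|u_0\|^2\le M$, and let $u[n]$ be given by (13) with $\zeta_j=\omega_j/\sqrt T$. Then for $n\ge n_0$,*
$$
\|u[n]-u(T)\|\le2\,\tau_{u_0}\big(\theta\sqrt{\pi n/T}\big)+Cn^{-s/2-1/8}\big\|(1+Tk^2)^{s/2}\hat u_0\big\|.\tag{15}
$$
*In particular, $u[n]\to u(T)$ in $L^2$ for every $u_0\in L^2$ and every $T>0$.*

*Proof.* The scaling $u\mapsto\sqrt T\,u(\sqrt T\,\cdot,T\,\cdot)$ reduces the claim to $T=1$. By continuity, we may take $u_0$ Schwartz. Fix $\theta<\theta_1<\theta_2<\theta_3<1$, and take $n$ large, in particular so that $h\ge8M$. Put $v=u(1)$, $\tilde v=u[n]$ and $w=\tilde v-v$.

The matrix $F=G_n\cdots G_1W^{-1}$ connects $v$ to $\tilde v$ and is analytic on $\Omega_{\theta_3}$. It tends to $\operatorname{diag}(R_ne^{iz^2},I)$ as $X\to\pm\infty$. The blocks of $E=F-I$ satisfy
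$$
\begin{aligned}
E_{12}'-izE_{12}&=w+\tilde vE_{22}-E_{11}v, & E_{11}'&=\tilde vE_{21}+E_{12}v^\dagger,\\
E_{21}'+izE_{21}&=-w^\dagger-\tilde v^\dagger E_{11}+E_{22}v^\dagger,\qquad & E_{22}'&=-\tilde v^\dagger E_{12}-E_{21}v.
\end{aligned}\tag{16}
$$
Let $D(z)=\sup_X\max(|E_{11}|,|E_{22}|)$, which is finite.

*Step 1: the horizontal sides of $\Omega_{\theta_3}$.* Since $E$ is bounded in $X$, the left-hand equations and (6) give
$$
\|E_{12}\|,\ \|E_{21}\|\le h^{-1}(\|w\|+2\sqrt MD).
$$
Integrating the right-hand equations from $-\infty$ and using Lemma 4, we obtain $D\le\varepsilon_n+2\sqrt Mh^{-1}(\|w\|+2\sqrt MD)$. As $4M/h\le\frac12$,
$$
D(z)\le C(\varepsilon_n+\|w\|/h).\tag{17}
$$

*Step 2: crossing the spectrum.* On $\Omega_{\theta_3}$ we have $|G_j|\le3$, because $|\operatorname{Im}\omega_j|>2h$. Together with (4), this gives $D\le e^{Cn}$. For $z_0\in\Omega_{\theta_2}$, put
$$
g(z)=\exp\Big(1-\cosh\frac{z-z_0}{2h}\Big).
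$$
Then $g(z_0)=1$ and $|g|\le e$ on $\Omega_{\theta_3}$. Since $\cos1>\frac12$, on the vertical sides
$$
|g|D\le\exp\big(1+Cn-\tfrac12\cosh(cn^{1/8})\big)\le\varepsilon_n .
$$
Apply the maximum principle to $gE_{11}$ and $gE_{22}$ at each fixed $X$. It shows that (17) holds throughout $\Omega_{\theta_2}$.

*Step 3: low frequencies.* Let $K=\theta_1\sqrt{\pi n}$ and $f_z=E_{11}(\cdot,z)v-\tilde vE_{22}(\cdot,z)$. Take $z=k\in[-K,K]$ in the first equation of (16), multiply by $e^{-ikX}$ and integrate. Since $E_{12}\to0$ at both ends,
$$
\hat w(k)=\widehat{f_k}(k)=\frac1{2\pi i}\oint_{\partial\Omega_{\theta_2}}\frac{\widehat{f_z}(k)}{z-k}\,dz .
$$
The contour has length $O(\sqrt n)$, and on it $|z-k|\ge h$ and $\|f_z\|\le2\|u_0\|D(z)$. By Minkowski's inequality and (17),
$$
\|\hat w\|_{L^2(-K,K)}\le Cn^{-1/4}\|w\|+Cn^{1/8}\varepsilon_n\|u_0\|.
$$

*Step 4: high frequencies.* Both $v$ and $\tilde v$ are isospectral to $u_0$. Lemma 2 gives
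$$
\tau_w(K)\le2\tau_{u_0}(\theta\sqrt{\pi n})+Cn^{-s/2-1/8}\|u_0\|_{H^s}.
$$
Add the last two bounds and absorb $Cn^{-1/4}\|w\|$. The resulting factor $1+O(n^{-1/4})$ changes only the remainder, because $\tau_{u_0}(p)\le p^{-s}\|u_0\|_{H^s}$. This proves (15). ∎

We now return to Eq. (1). Let $q[n](t)$ be obtained by inserting $u[n]$ in (2). The map (2) multiplies all $L^2$ norms by $e^{-\beta t}/|\mu|$, so it preserves relative errors. Thus $q[n](t)\to q(t)$ in $L^2$ for every finite-mass solution, uniformly on bounded intervals of $t>0$.

If $\beta>0$, then $T<1/(4\beta)$ for all $t$, and the relative error tends to zero uniformly on $(0,\infty)$. For nonzero $u_0\in H^s$, letting $\theta\to1$ gives
$$
\sup_{t>0}\frac{\|q[n](t)-q(t)\|}{\|q(t)\|}\le\frac{2+o(1)}{(4\pi\beta n)^{s/2}}\,\frac{\|u_0\|_{H^s}}{\|u_0\|},\tag{18}
$$
where the $o(1)$ is uniform on mass balls and in $N$.

## 5. The minimal number of Darboux steps

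We now allow arbitrary steps (10). Their parameters and eigenfunctions may depend on the datum, and they may add or remove solitons. By scaling, we take $T=1$.

For $f\in L^1\cap L^2$ and real $k$, let $S[f](k)$ be the value at $X=+\infty$ of the unitary solution of
$$
S'=\begin{pmatrix}0&fe^{-ikX}\\-f^\dagger e^{ikX}&0\end{pmatrix}S,\qquad S(-\infty)=I.
$$
Put $b[f]=S_{12}/\sqrt{2\pi}$.

**Lemma 5.** *For every $r>0$,*
$$
\|b[f]-\hat f\|\le C\|f\|_{L^2(|X|>r)}+C\sqrt r\,\|f\|^2 .
$$

*Proof.* By the Neumann series, $S_{11}$ is bounded and analytic in the lower half-plane, and $S_{22}$ in the upper one. At $k=-i\kappa$ and $k=i\kappa$ respectively, their terms of degree $2j$ are bounded by $(\|f\|^2/\kappa)^j$. The quadratic terms contain the approximate identity $\kappa e^{-\kappa X}1_{X>0}$. Hence $\kappa(1-S_{11}(-i\kappa))$ and $\kappa\operatorname{tr}(I-S_{22}(i\kappa))$ both tend to $\|f\|^2$ as $\kappa\to\infty$.

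The real parts of $1-S_{11}$ and $\operatorname{tr}(I-S_{22})$ are nonnegative on $\mathbb R$. Poisson's formula and monotone convergence therefore give a form of the nonlinear Plancherel identity:
$$
\int\operatorname{tr}\big[(S-I)^\dagger(S-I)\big]dk=2\int\operatorname{Re}\operatorname{tr}(I-S)\,dk=4\pi\|f\|^2.\tag{19}
$$

Split $f=f_-+f_0+f_+$ at $X=\pm r$. Then $S[f]=S[f_+]S[f_0]S[f_-]$, so (19) bounds $\|b[f]-b[f_0]\|$ by $C\|f-f_0\|$. Finally,
$$
b[f_0]-\hat f_0=\frac1{\sqrt{2\pi}}\int_{-r}^rf(X)e^{-ikX}\big(S_{22}[f1_{[-r,X]}]-I\big)dX .
$$
By Minkowski's inequality and (19), this has norm at most $C\|f_0\|_{L^1}\|f\|\le C\sqrt r\|f\|^2$. ∎

**Theorem 2.** *Let $M>0$ and $0<\nu<1$. There are $c>0$ and $K_0$ with the following property. For $K\ge K_0$ and $0<a\le\sqrt M$, there is a Schwartz datum $u_0$, with $\|u_0\|=a$ and $\operatorname{supp}\hat u_0\subset[-K,K]$, such that*
$$
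\|g-u(1)\|\ge ca
$$
*for every $g$ obtained from $u_0$ by $n\le\nu K^2/\pi$ Darboux steps.*

*Proof.* If $F$ connects $u$ to $v$ and has invertible block diagonal limits $F_\pm$, then $S[v]=F_+S[u]F_-^{-1}$. By (4), the time-one flow multiplies $b$ by $e^{-ik^2}$.

For a Darboux step, write $(k-\zeta)/(k-\bar\zeta)=e^{i\vartheta(k)}$. The phase $\vartheta$ has total variation $2\pi$. By Lemma 3, the step multiplies $b$ on the right by $e^{i\vartheta(\delta I-P)}$, where $\delta=\Pi_{11}(+\infty)\in\{0,1\}$ and $P=\Pi_{22}(-\infty)$ is an orthogonal projector. Since $|\delta I-P|\le1$,
$$
b[g]=b[u_0]\Theta,\qquad \Theta(k)\text{ unitary},\qquad \int|\partial_k\Theta|\,dk\le2\pi n.\tag{20}
$$

Choose a real $\phi\in C_c^\infty((-1,1)\setminus\{0\})$ with $\|\phi\|=1$ and $\phi(p)^2\le\nu^{-1/2}|p|$. This is possible because $\int_{-1}^1|p|\,dp=1$. Set $\hat u_0(k)=aK^{-1/2}\phi(k/K)(1,0,\dots,0)$. Integration by parts and (20) give
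$$
\Big|\int|\hat u_0|^2\Theta_{11}e^{ik^2}dk\Big|\le2\pi n\max\frac{|\hat u_0|^2}{2|k|}+\int\Big|\partial_k\frac{|\hat u_0|^2}{2k}\Big|dk\le a^2(\sqrt\nu+CK^{-2}).
$$
Hence, for large $K$,
$$
\|e^{ik^2}\hat u_0\Theta-\hat u_0\|^2\ge(1-\sqrt\nu)a^2.\tag{21}
$$

Suppose that $\|g-u(1)\|=\epsilon a$ with $\epsilon\le1$. Let $v$ be the result of evolving $g$ backward for unit time. Then $\|v-u_0\|\le C\epsilon a$ and $b[v]=e^{ik^2}b[u_0]\Theta$.

Apply Lemma 5 with $r=K^{-1/2}$. Since $\|u_0\|_{L^2(|X|>r)}=o(1)a$ as $K\to\infty$,
$$
\|b[u_0]-\hat u_0\|=o(1)a,\qquad \|b[v]-\hat u_0\|\le(C\epsilon+o(1))a,
$$
uniformly in $a$ and $g$. The left side of (21) is therefore at most $(C\epsilon+o(1))^2a^2$. This forces $\epsilon\ge c>0$. ∎

Theorem 1 is thus sharp in three senses.

**The number of steps.** Consider data of bounded mass with frequencies in $[-K,K]$, and let $K\to\infty$. If $n\ge\nu K^2/\pi$ with $\nu>1$, then (15) with $s=0$ and $\theta=\nu^{-1/2}$ gives relative error $O(n^{-1/8})$ for all of them. If $n\le\nu K^2/\pi$ with $\nu<1$, some datum has relative error at least $c$ for every chain. Restoring $T$, the threshold for Eq. (1) is
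$$
n\sim\frac{TK^2}{\pi}=\frac{(1-e^{-4\beta t})K^2}{4\pi\beta}.\tag{22}
$$

**The exponent.** In Theorem 2 take $M=1$, $\nu=\frac12$, $K^2=2\pi n$ and $a=(1+K^2)^{-s/2}$. The datum lies in the unit ball of $H^s$, and every $n$-step chain has error at least $cn^{-s/2}$.

**The constant.** Prescribe any nonreal $\zeta_1,\dots,\zeta_n$ for the Weyl steps, and let $R(k)=\prod_j(k-\zeta_j)/(k-\bar\zeta_j)$. We claim that $R(k)e^{ik^2}=-1$ for some $|k|\le\sqrt{\pi(n+2)}$. Otherwise a continuous argument of $Re^{ik^2}$ stays in $(-\pi,\pi)$ on this interval. Then $\arg R$ varies by more than $\pi n$ on each half of it, whereas its total variation is at most $2\pi n$.

Concentrate $\hat u_0$ near such a point and let its amplitude tend to zero. By (12) and the linearization of the flow, on every mass ball
$$
\sup_{u_0\neq0}\frac{\|u[n]-u(1)\|}{\|u_0\|_{H^s}}\ge2\big(1+\pi(n+2)\big)^{-s/2}.
$$
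This matches the upper bound $(2+o(1))(\pi n)^{-s/2}$ from (15).

## 6. Conclusion

The DT of [1] was used there to produce particular solutions of Eq. (1). Applied to the initial datum at the parameters of Lemma 4, it produces every finite-mass solution as a limit of the determinants (13), for any number of components. Each step conserves the mass and the generating function $A$ exactly. The error is given by (15) and (18), and the threshold (22) holds against all Darboux chains. To leading order, neither the worst-case error nor the threshold depends on the mass bound or on $N$.

The proofs use finite mass, so they do not cover the nonzero backgrounds of the breathers and rogue waves in [1]. We have also not determined the best constant when the parameters may depend on the datum.

## References

[1] T. Xu, Y. Chen, Darboux transformation of nonisospectral coupled Gross–Pitaevskii equation and its multi-component generalization, arXiv preprint (April 2017).

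[2] C.-Q. Su, Y.-T. Gao, L. Xue, Q.-M. Wang, Commun. Nonlinear Sci. Numer. Simul. 36 (2016) 457.

[3] M. Gürses, arXiv:0704.2435; A. Kundu, arXiv:0809.1924.

[4] V. E. Zakharov, A. B. Shabat, Funct. Anal. Appl. 13 (1979) 166.

[5] B. Guo, L. Ling, Q. P. Liu, Phys. Rev. E 85 (2012) 026607; G. Mu, Z. Qin, R. Grimshaw, arXiv:1404.2988.

[6] D. Levi, R. Benguria, Proc. Natl. Acad. Sci. USA 77 (1980) 5025.

[7] T. Miwa, Proc. Japan Acad. Ser. A 58 (1982) 9.

[8] V. Kuznetsov, P. Vanhaecke, arXiv:nlin/0004003; F. Zullo, arXiv:1207.0387.

[9] S. Kotani, Construction of KdV flow I. Tau function via Weyl function, arXiv:1803.03056.

[10] S. Kotani, Y. Wang, J. Xu, S. Zhang, Global flows for the cubic nonlinear Schrödinger equation without decay assumptions, arXiv:2609.23324.

[11] B. Harrop-Griffiths, R. Killip, M. Vişan, Forum Math. Pi 12 (2024) e6.

[12] Y. Tsutsumi, Funkcial. Ekvac. 30 (1987) 115; T. Cazenave, *Semilinear Schrödinger Equations*, AMS, 2003.

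[13] H. Koch, D. Tataru, Duke Math. J. 167 (2018) 3207; R. Killip, M. Vişan, X. Zhang, Geom. Funct. Anal. 28 (2018) 1062.

[14] T. Jawecki, P. Singh, Unitary rational best approximations to the exponential function, arXiv:2312.13809.
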